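\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\CA}{\mathsf{CA}}
\newcommand{\CAN}{\mathsf{CAN}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\view}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Upper bounds of optimal order on the size of covering arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed strength $t$ and alphabet size $v$, the least number $\CAN(t,k,v)$ of rows in a covering array with $k$ columns grows logarithmically in $k$.
The coefficient $d(t,v)$ of $\log_2k$ is known to be at least $v^{t-1}/2$.
For $t\ge3$, the best upper bounds have had order $v^t/\log v$.
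We show that the lower bound has the correct order in $v$ at every strength: $d(t,v)\le32t^5v^{t-1}$ for all $t,v\ge2$.
The columns of our arrays are bivariate polynomials, which are compared along families of norm-trace curves.
The rows are obtained by developing random starters over a group of order at most $v^{t-1}$.
A folded version of the construction gives $d(t,v)\le(8t+o(1))v^{t-1}$ as $v\to\infty$.
\end{abstract}

\section{Introduction}

Fix integers $k\ge t\ge2$ and $v\ge2$, and consider arrays with $k$ columns and entries in $\Z_v$.
An \emph{interaction} is a pair $(\mathbf u,a)$, where $\mathbf u=(u_1,\ldots,u_t)$ lists $t$ distinct columns and $a=(a_1,\ldots,a_t)\in\Z_v^t$ is a \emph{pattern}.
A row \emph{covers} $(\mathbf u,a)$ if it has the symbol $a_i$ in column $u_i$ for each $i$.
An array whose $N$ rows together cover every interaction is a \emph{covering array} $\CA(N;t,k,v)$ of \emph{strength} $t$.
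The least possible $N$ is written $\CAN(t,k,v)$.

These arrays serve as test suites for systems in which a fault may be triggered by the joint setting of $t$ out of $k$ parameters.
They also arise in extremal set theory, where the columns are called $t$-wise qualitatively independent partitions.
See \cite{Col04} for a survey.
For fixed $t$ and $v$ the number of rows needed has order $\log k$, so the asymptotic problem is to estimate
\[
d(t,v)=\limsup_{k\to\infty}\frac{\CAN(t,k,v)}{\log k}.
\]
Throughout, $\log$ has base $2$ and $\ln$ is the natural logarithm.

At strength two the answer is known: Gargano, K\"orner, and Vaccaro \cite{GKV93} prove that $d(2,v)=v/2$.
Their theorem implies that $d(t,v)\ge v^{t-1}/2$ for every $t$.
For $t\ge3$ the upper bounds have been much larger.
Godbole, Skipper, and Sunley \cite{GSS} use the Lov\'asz local lemma to obtain $d(t,v)\le(t-1)/\log\frac{v^t}{v^t-1}$.
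This is refined by Franceti\'c and Stevens \cite{FS}, and by Sarkar and Colbourn \cite{SC}, whose main theorem states that for prime powers $v$,
\begin{equation}\label{eq:SC}
d(t,v)\le\frac{v(v-1)(t-1)}{\log\frac{v^{t-1}}{v^{t-1}-v+1}}.
\end{equation}
For fixed $t\ge3$ and large $v$, all of these bounds are asymptotic to $(t-1)v^t\ln2$.
Das and M\'esz\'aros \cite{DM} gain a logarithmic factor, showing that for prime powers $v$,
\begin{equation}\label{eq:DM}
d(t,v)\le\frac{(t-1)v^t}{2\log v-\log(v+1)}.
\end{equation}
Colbourn, Lanus, and Sarkar \cite{CLS} reach the same order with covering perfect hash families.
Recent explicit arrays of Shokri, Moura, and Stevens \cite{SMS}, in which $k$ is bounded in terms of $v$, likewise have order $v^t\log k/\log v$ rows.
To our knowledge the order of \eqref{eq:DM} has not been improved for any $t\ge3$.
Thus a gap of order $v/\log v$ has remained.

We close this gap.
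Our first result, Theorem~\ref{thm:main}, gives
\[
\tfrac12v^{t-1}\le d(t,v)\le32t^5v^{t-1}\qquad\text{for all }t,v\ge2.
\]
Hence $d(t,v)=\Theta(v^{t-1})$ for each fixed $t$, with no arithmetic condition on $v$.
Our second result, Theorem~\ref{thm:linear}, replaces $32t^5$ by $8t+o(1)$ as $v\to\infty$.
The ratio between the upper and lower bounds is then linear in $t$, as it is in the classical estimates of Kleitman and Spencer \cite{KS} for $v=2$.

A few conventions are needed.
We write $[m]=\{1,\ldots,m\}$, and $\e_i$ is the unit vector with a $1$ in position $i$.
The degree of a polynomial is its total degree.
When the columns are indexed by a set $\U$, a row is a function from $\U$ to $\Z_v$.
Deleting columns or merging symbols shows that $\CAN(t,k,v)$ is nondecreasing in both $k$ and $v$.

Section~\ref{sec:basic} recalls two standard bounds and describes the group action that we use.
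Section~\ref{sec:curves} constructs the columns and proves the bound valid for all $t$ and $v$.
Section~\ref{sec:fold} improves the dependence on $t$ for large alphabets.
Section~\ref{sec:conclusion} discusses the limits of the results and poses a problem.

\section{Standard bounds and starters}\label{sec:basic}

The following estimates are known.
We include the short argument because both are used later.

\begin{thm}\label{thm:known}
{\rm(see \cite{DM,GKV93,SC})} For all integers $t,v\ge2$,
\[
\tfrac12v^{t-1}\le d(t,v)\le tv^t\ln2 .
\]
\end{thm}

\begin{proof}
The rows that have a given symbol in the last column form a covering array of strength $t-1$ on the other columns.
So $\CAN(t,k,v)\ge v\,\CAN(t-1,k-1,v)$ for $t\ge3$, and the lower bound follows from $d(2,v)=v/2$ \cite{GKV93}.
A uniformly random array with $N$ rows misses at most $(kv)^t\exp(-N/v^t)$ interactions on average.
This is below $1$ when $N>tv^t\ln(kv)$.
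\end{proof}

\subsection{Group action}

A \emph{starter of dimension $c$} on the column set $\U$ is a pair of maps $g:\U\to\Z_v$ and $P:\U\to\Z_v^c$.
To \emph{develop} the starter is to form the $v^c$ rows
\[
u\longmapsto g(u)+\lambda\cdot P(u),\qquad\lambda\in\Z_v^c .
\]
Taking $c=1$ and $P=1$ gives the cyclic group action used in \cite{SC}.
Taking $c=t$ and $g=0$ gives, for prime $v$, the linear constructions behind \cite{CLS,DM,SMC}.
We need the dimensions up to $t-1$.
The group then supplies $c$ of the $t$ required symbols, and $g$ must supply the rest.

\begin{lem}\label{lem:develop}
Let $(\mathbf u,a)$ be an interaction, let $[t]$ be partitioned into $c$ classes, and let $(g,P)$ be a starter of dimension $c$.
Suppose that
\begin{enumerate}
\item[(i)] $P(u_i)=P(u_j)$ and $g(u_i)-g(u_j)=a_i-a_j$ whenever $i$ and $j$ are in the same class, and
\item[(ii)] the $c\times c$ matrix with one row $P(u_i)$ for each class is invertible over $\Z_v$.
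\end{enumerate}
Then a row of the developed starter covers $(\mathbf u,a)$.
\end{lem}

\begin{proof}
By (i), the equation $\lambda\cdot P(u_i)=a_i-g(u_i)$ depends only on the class of $i$.
By (ii), these $c$ equations have a common solution.
\end{proof}

Condition (ii) will be met by a random choice.
Let $\sigma(v)=\sum_{p\mid v}1/(p-1)$, where the sum is over primes.

\begin{lem}\label{lem:invertible}
A uniformly random square matrix over $\Z_v$ fails to be invertible with probability at most $\sigma(v)$.
If $t\ge2$ and $v\ge32t^4$, then some integer $v'$ with $v\le v'\le(1+1/t)v$ has $\sigma(v')\le1/2$.
\end{lem}

\begin{proof}
A matrix is invertible over $\Z_v$ exactly when it is invertible modulo every prime $p\mid v$.
A random $c\times c$ matrix is singular modulo $p$ with probability $1-\prod_{i=1}^c(1-p^{-i})\le1/(p-1)$.

For the second statement, note that $v\ge512$ and that $m=\lfloor v/(2t)\rfloor$ is at least $v^{3/4}$.
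The first $m$ odd integers from $v$ onwards lie in the stated range, and an odd prime $p$ divides at most $m/p+1$ of them.
The average of $\sigma$ over these integers is therefore at most
\[
\sum_{i=1}^{v}\frac1{2i}\left(\frac1{2i+1}+\frac1m\right)\le1-\ln2+\frac{1+\ln v}{2v^{3/4}}<\frac12 .\qedhere
\]
\end{proof}

\section{Polynomials on norm-trace curves}\label{sec:curves}

When $c=t-1$, a uniformly random $g$ has the difference required in Lemma~\ref{lem:develop} with probability $1/v$.
This cancels the saving from the smaller group.
We instead take $g$ to be a sum with one term for each pattern.
The columns are chosen so that, in suitable starters, every term except the desired one cancels from $g(u_i)-g(u_j)$.

The idea of exploiting the place where two columns first differ comes from the work of Gargano, K\"orner, and Vaccaro on strength two \cite{GKV93,GKV94}.
At higher strength the other columns must also be distinguishable at that place, and this must hold for every pattern.
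We achieve this by evaluating polynomials on norm-trace curves, which were studied for coding purposes by Geil \cite{Geil}.

Fix $t$ and $v$, a real number $\beta\in(0,1/2]$, and an integer $s\ge1$.
Let $E=\Z_v^t$ be the set of patterns, and let $K=|E|=v^t$.
Let $q$ be a large prime, and put
\[
Q=q^K,\qquad\F=\F_Q,\qquad n=\frac{Q-1}{q-1}.
\]
Unless stated otherwise, asymptotic notation refers to $q\to\infty$ with the other parameters fixed.

Choose a basis $(\alpha_a)_{a\in E}$ of $\F$ over $\Z_q$.
Let $(\delta_a)_{a\in E}$ be the dual basis, so that $\Tr(\alpha_a\delta_{a'})$ is $1$ if $a=a'$ and $0$ otherwise.
For $a\in E$ define
\[
\pi_a(X,Y)=X^n+\sum_{i=0}^{K-1}(\alpha_aY)^{q^i}.
\]
This polynomial has degree $n$.
Its value at $(x,y)\in\F^2$ is the norm of $x$ plus the trace of $\alpha_ay$, and so lies in $\Z_q$.
Together these polynomials define a map $\pi:\F^2\to\Z_q^E$.
Writing $\delta(\omega)=\sum_a\omega_a\delta_a$ for $\omega\in\Z_q^E$, we have
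\[
\pi(x,y+\delta(\omega))=\pi(x,y)+\omega .
\]
Hence, for $z\in\Z_q^E$, the \emph{cell} $C_z=\pi^{-1}(z)$ has exactly one point with each first coordinate.
The \emph{slice} $S_{a,\ell}$ is the union of the $q^{K-1}$ cells with $z_a=\ell$.
It has $Q^2/q$ points, with $Q/q$ of them for each first coordinate.

Set $b=\lfloor\beta(q-1)^2/q\rfloor$, $D=bn$, and $w=(Dn+1)\log Q$.
Then $b\le\beta q$ and $Dn\le\beta Q^2/q$.

\begin{lem}\label{lem:slices}
The $Kq$ polynomials $\pi_a-\ell$, for $a\in E$ and $\ell\in\Z_q$, are absolutely irreducible and pairwise nonproportional.
Moreover:
\begin{enumerate}
\item[(i)] A polynomial of degree at most $mD$ that is not divisible by $\pi_a-\ell$ vanishes on at most a fraction $m\beta$ of the points of $S_{a,\ell}$.
\item[(ii)] A nonzero polynomial of degree at most $D$ vanishes identically on at most $b$ of the $Kq$ slices.
\item[(iii)] The polynomials of degree at most $D$ have at most $2^w$ different restrictions to any one slice.
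\end{enumerate}
\end{lem}

\begin{proof}
Let $n'=q^{K-1}$, which is coprime to $n$.
Give $X$ weight $n'$ and $Y$ weight $n$.
The part of $\pi_a-\ell$ of highest weight is $X^n+(\alpha_aY)^{n'}$, and its weight is $nn'$.
Distinct monomials of weight below $nn'$ have distinct weights.
So in a product of two nonconstant factors equal to $\pi_a-\ell$, over any extension field, each factor would have a single term of highest weight.
The same would then hold for $\pi_a-\ell$, a contradiction.
The polynomials $\pi_a-\ell$ are distinct and monic in $X$, so no two are proportional.

By B\'ezout's theorem, the polynomial in (i) has at most $mDn\le m\beta Q^2/q$ zeros on $S_{a,\ell}$.
This proves (i).
In particular, a polynomial of degree at most $D$ that vanishes at $Dn+1$ points of $S_{a,\ell}$ is divisible by $\pi_a-\ell$.
A nonzero one has at most $D/n=b$ such factors, which proves (ii).
Also, the restriction of a polynomial of degree at most $D$ to a slice is determined by its values at $Dn+1$ fixed points of the slice.
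This proves (iii).
\end{proof}

Our set of columns is the $\F$-vector space
\[
\U=\Bigl\{u\in\F[X,Y]:\ \deg u\le D\ \text{ and }\ \prod_{a\in E}\prod_{i=0}^{s-1}(\pi_a+i)\ \text{ divides }u\Bigr\}.
\]
Its dimension is $\binom{(b-sK)n+2}{2}$.
Since $b\sim\beta q$ and $n\sim Q/q$,
\begin{equation}\label{eq:size}
\log|\U|\sim\frac{\beta^2}{2}Q^2\log Q
\qquad\text{and}\qquad
qw\sim\frac2\beta\log|\U| .
\end{equation}
It is essential that the factor $2/\beta$ does not depend on the number $K$ of patterns.
The ratio of consecutive primes tends to $1$.
So by \eqref{eq:size}, the least prime $q$ with $|\U|\ge k$ satisfies $\log|\U|\sim\log k$ as $k\to\infty$.
To prove that $d(t,v)\le A$, it therefore suffices to cover all interactions on $\U$ with $(A+o(1))\log|\U|$ rows.

\subsection{Splitting and random starters}

The \emph{window} $T_{a,\ell}$ is the union of the slices $S_{a,\ell-i}$ for $0\le i<s$.
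Every column vanishes on $T_{a,0}$.
Let $J=\{0,\ldots,s-1\}^E$ and $\V=\F^{J\times\F}$.
The \emph{view} of a column $u$ at $z\in\Z_q^E$ is the vector $u\view z\in\V$ whose $(\omega,x)$ entry is the value of $u$ at the point of $C_{z-\omega}$ with first coordinate $x$.
When $s=1$, a window is a slice and a view is the restriction to a cell.
The definitions give the following property, which is the source of the cancellation.
\begin{quote}
$(\ast)$ Suppose that $z_a=\ell$.
The restriction of $u$ to $T_{a,\ell}$ determines $u\view z$, and it determines $u\view{z+\e_{a'}}$ for every $a'\ne a$.
The restriction of $u$ to $T_{a,\ell+1}$ determines $u\view{z+\e_a}$.
\end{quote}

An interaction $(\mathbf u,a)$ \emph{splits at} $\ell$ if the restrictions of $u_1,\ldots,u_t$ to $T_{a,\ell+1}$ are pairwise distinct, but their restrictions to $T_{a,\ell}$ are not.
In that case, put $i$ and $j$ in the same class when $u_i$ and $u_j$ agree on $T_{a,\ell}$.
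There are at most $t-1$ classes.
Call a vector $z$ with $z_a=\ell$ \emph{clear} if, for all $i\ne j$,
\[
\begin{array}{ll}
u_i\view z\ne u_j\view z&\text{when $i$ and $j$ are in different classes, and}\\[2pt]
u_i\view{z+\e_a}\ne u_j\view{z+\e_a}&\text{when $i$ and $j$ are in the same class.}
\end{array}
\]
The interaction has \emph{type} $(c,\eta)$ if it splits at some $\ell$ with exactly $c$ classes, and at least a fraction $\eta$ of the vectors $z$ with $z_a=\ell$ are clear.

\begin{lem}\label{lem:random}
Suppose that $\sigma(v)\le1/2$.
Fix $c\in[t-1]$ and $\eta>0$.
All interactions of type $(c,\eta)$ can be covered with
\[
(1+o(1))\,\frac{4(s+1)\ln2}{\beta\eta}\;t^{2(t-c)+1}\,v^c\,\log|\U|
\]
rows.
\end{lem}

\begin{proof}
Choose a vector $z\in\Z_q^E$, a map $\phi:\V\to\Z_v^c$, and a map $\kappa:\V\times\V\to[t]$, independently and uniformly at random.
Define a starter by
\[
P(u)=\phi(u\view z),\qquad
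g(u)=\sum_{a'\in E}a'_{\kappa(u\view z,\,u\view{z+\e_{a'}})} .
\]
Thus $\kappa$ selects one entry from each pattern $a'$.

Let $(\mathbf u,a)$ have type $(c,\eta)$, as witnessed by a splitting at $\ell$.
Say that the starter \emph{succeeds} if
\begin{enumerate}
\item[(a)] $z_a=\ell$ and $z$ is clear,
\item[(b)] $\kappa(u_i\view z,u_i\view{z+\e_a})=i$ for each $i$ in a class of size at least two, and
\item[(c)] the matrix with one row $\phi(u_i\view z)$ for each class is invertible.
\end{enumerate}
Suppose that it succeeds, and let $i\ne j$ be in the same class.
By $(\ast)$ we have $P(u_i)=P(u_j)$, and every term with $a'\ne a$ is the same in $g(u_i)$ as in $g(u_j)$.
By (b), the two remaining terms are $a_i$ and $a_j$.
So $g(u_i)-g(u_j)=a_i-a_j$, and the developed starter covers $(\mathbf u,a)$ by Lemma~\ref{lem:develop}.

Event (a) has probability at least $\eta/q$.
Fix a vector $z$ satisfying (a).
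The arguments of $\kappa$ in (b) are then distinct, and there are at most $2(t-c)$ of them.
The $c$ arguments of $\phi$ in (c) are also distinct.
By Lemma~\ref{lem:invertible}, the probability of success is at least
\[
\rho=\frac{\eta}{2q}\,t^{-2(t-c)} .
\]

By $(\ast)$, the event of success is specified by $a$, $\ell$, and the restrictions of $u_1,\ldots,u_t$ to the $s+1$ slices in $T_{a,\ell}\cup T_{a,\ell+1}$.
By Lemma~\ref{lem:slices}(iii), there are thus at most $H=Kq\,2^{(s+1)tw}$ different events to consider.
Take $M=\lfloor\rho^{-1}\ln H\rfloor+1$ independent starters.
Since $H(1-\rho)^M<1$, with positive probability each of these events occurs for some starter.
Developing the starters gives $Mv^c$ rows, where
\[
M\sim\frac{2(s+1)\ln2}{\eta}\,t^{2(t-c)+1}\,qw .
\]
Now apply \eqref{eq:size}.
\end{proof}

Only a fraction $1/q$ of the starters lie in the right slice.
The proof recovers this factor because its union bound ranges over restrictions to a few slices, and not over whole columns.
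It remains to show that every interaction has a suitable type.

\begin{thm}\label{thm:main}
For all integers $t,v\ge2$,
\[
\tfrac12v^{t-1}\le d(t,v)\le32\,t^5v^{t-1}.
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:known} gives the lower bound, and gives the upper bound when $v<32t^4$.
Let $v\ge32t^4$, and suppose at first that $\sigma(v)\le1/2$.
Take $s=1$ and $\beta=1/(t(t-1))$, so that $\binom t2\beta=1/2$.

Consider any interaction $(\mathbf u,a)$.
By Lemma~\ref{lem:slices}(ii), there are at most $\binom t2b\le q/2$ values of $\ell$ for which two of its columns agree on $S_{a,\ell}$.
The value $0$ is one of them.
So some such value $\ell$ is followed by a value $\ell+1$ that is not, and the interaction splits at $\ell$.

If $i$ and $j$ are in different classes, then $u_i-u_j$ is not identically zero on $S_{a,\ell}$.
By Lemma~\ref{lem:slices}(i), it vanishes on at most a fraction $\beta$ of the cells of that slice.
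If $i\ne j$ are in the same class, the same holds for $S_{a,\ell+1}$.
Each pair therefore prevents at most a fraction $\beta$ of the vectors $z$ with $z_a=\ell$ from being clear.
So the interaction has type $(c,1/2)$ for some $c\in[t-1]$.

Apply Lemma~\ref{lem:random} for each $c$.
Since $t^2/v\le1/128$,
\[
d(t,v)\le16(\ln2)\,t^3\sum_{c=1}^{t-1}t^{2(t-c)}v^c
\le\frac{16\ln2}{1-t^2/v}\,t^5v^{t-1}\le11.2\,t^5v^{t-1}.
\]
For an arbitrary $v\ge32t^4$, take $v'$ from Lemma~\ref{lem:invertible}.
Then
\[
d(t,v)\le d(t,v')\le11.2\,(1+1/t)^{t-1}\,t^5v^{t-1}<32\,t^5v^{t-1}.\qedhere
\]
\end{proof}

For fixed $t\ge3$, Theorem~\ref{thm:main} improves \eqref{eq:SC} by a factor of order $v$, and \eqref{eq:DM} by a factor of order $v/\log v$.
It is the smallest of the three bounds once $v/\log v$ exceeds a constant multiple of $t^4$.

\section{Folding and large alphabets}\label{sec:fold}

The factor $t^5$ has three sources.
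Treating the pairs of columns separately forces $1/\beta$ to have order $t^2$.
Guessing the indices of the two columns in a common class costs another $t^2$.
The union bound over $t$ columns costs $t$.
For large $v$ we reduce the first loss to order $t$ and remove the other two.
Throughout this section,
\[
s=t,\qquad\beta=\frac1{2t},\qquad\text{so that}\qquad\frac{\beta}{1-\beta}=\frac1{2t-1}.
\]

\subsection{Separating all pairs at once}

With wider windows, one determinant can do the work of $\binom t2$ separate differences.
The next proof adapts the folded Wronskian method of Guruswami and Kopparty \cite{GK}, which was extended to function fields by Guruswami, Xing, and Yuan \cite{GXY}.

\begin{lem}\label{lem:fold}
Let $W$ be a subspace of $\U$ of dimension at most $t-1$, and let $r$ be the dimension of its restriction to $T_{a,\ell}$.
For all but a fraction at most $r/(2t-1)$ of the vectors $z$ with $z_a=\ell$, every $f\in W$ with $f\view z=0$ vanishes on $T_{a,\ell}$.
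\end{lem}

\begin{proof}
We begin with a single slice $S=S_{a,\ell'}$ and a subspace $W'\subseteq W$ whose restriction to $S$ has dimension $r'$.
Let $J_a=\{\omega\in J:\omega_a=0\}$.
Call a vector $z$ with $z_a=\ell'$ \emph{bad for $(W',S)$} if some $f\in W'$ vanishes on $C_{z-\omega}$ for all $\omega\in J_a$, but does not vanish identically on $S$.
We claim that the fraction of bad vectors is at most $r'/(2t-1)$.
This is trivial when $r'=0$, so let $r'\ge1$.

\emph{A nonzero determinant.}
By Lemma~\ref{lem:slices}, the ring $R=\F[X,Y]/(\pi_a-\ell')$ is a domain, and its field of fractions $L$ has degree $q^{K-1}$ over $\F(X)$.
For each $\omega\in\Z_q^E$ with $\omega_a=0$, the substitution $Y\mapsto Y-\delta(\omega)$ fixes the polynomial $\pi_a$.
It therefore induces an automorphism $\tau_\omega$ of $L$ over $\F(X)$.
These $q^{K-1}$ automorphisms are distinct, so the extension is Galois and they form its Galois group.

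Choose $f_1,\ldots,f_m\in W'$ whose images form a basis for the $\F(X)$-span of the image of $W'$ in $L$.
A member of $W'$ has image zero exactly when it vanishes on $S$, so $1\le m\le r'$.
Write $\mathbf f=(f_1,\ldots,f_m)\in L^m$.
The vectors $\tau_\omega\mathbf f$ span $L^m$ over $L$.
Indeed, $f_1,\ldots,f_m$ extend to a basis of $L$ over $\F(X)$, and the square matrix of conjugates of a basis is nonsingular by the linear independence of automorphisms.

Let $V_i$ be the $L$-span of the vectors $\tau_\omega\mathbf f$ for which $\omega$ is a sum of at most $i$ unit vectors $\e_{a'}$ with $a'\ne a$, repetitions allowed.
Each $\tau_{\e_{a'}}$ maps $V_i$ into $V_{i+1}$.
Since $q$ is prime, these automorphisms generate the Galois group.
So if $V_i=V_{i+1}$, then $V_i$ contains every $\tau_\omega\mathbf f$ and equals $L^m$.
As $\dim V_0=1$, it follows that $V_{m-1}=L^m$.
Because $m-1<s$, there are $\omega^{(1)},\ldots,\omega^{(m)}\in J_a$ for which
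\[
\Delta(X,Y)=\det\Bigl(f_i\bigl(X,Y-\delta(\omega^{(j)})\bigr)\Bigr)_{i,j\in[m]}
\]
is not divisible by $\pi_a-\ell'$.
Its degree is at most $mD$.
By Lemma~\ref{lem:slices}(i), it vanishes on at most a fraction $m\beta$ of $S$.

\emph{Counting bad vectors.}
Let $z$ be bad, as witnessed by $f$.
Clearing denominators gives a relation
\[
p_0f=p_1f_1+\cdots+p_mf_m
\]
in $R$, where $p_0,\ldots,p_m\in\F[X]$ have greatest common divisor $1$.
This relation holds at every point of $S$.

Suppose that $x\in\F$ is a common root of $p_1,\ldots,p_m$.
Then $p_0(x)\ne0$, so $f$ vanishes at all $Q/q$ points of $S$ with first coordinate $x$.
By Lemma~\ref{lem:slices}(i), there are at most $\beta Q$ such values of $x$.

For any other $x$, let $(x,y)$ be the point of $C_z$ with that first coordinate.
The point $(x,y-\delta(\omega^{(j)}))$ lies in $C_{z-\omega^{(j)}}$, where $f$ vanishes.
Hence
\[
\sum_{i=1}^mp_i(x)\,f_i\bigl(x,y-\delta(\omega^{(j)})\bigr)=0\qquad\text{for all }j\in[m],
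\]
and so $\Delta(x,y)=0$.
Thus $\Delta$ vanishes on at least a fraction $1-\beta$ of $C_z$ for every bad $z$.
The fraction of bad vectors is therefore at most $m\beta/(1-\beta)\le r'/(2t-1)$, as claimed.

\emph{From slices to windows.}
For $0\le i\le s$, let $W_i$ consist of the members of $W$ that vanish on $S_{a,\ell-i'}$ for all $0\le i'<i$.
For $i<s$, the restriction of $W_i$ to $S_{a,\ell-i}$ has dimension $r_i=\dim W_i-\dim W_{i+1}$, and $\sum_ir_i=r$.
Suppose that $f\in W$ has $f\view z=0$ but does not vanish on $T_{a,\ell}$.
Then $f\in W_i\setminus W_{i+1}$ for some $i<s$, and $z-i\e_a$ is bad for $(W_i,S_{a,\ell-i})$.
Summing the claim over $i$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:types}
Every interaction has type $(t-1,1/2)$, or has type $(c,1/(2t-1))$ for some $c\le t-2$.
\end{lem}

\begin{proof}
Given $(\mathbf u,a)$, let $W$ be the span of the differences $u_i-u_j$.
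Its dimension is at most $t-1$.
Since $\binom t2b<Kq$, Lemma~\ref{lem:slices}(ii) gives a slice $S_{a',\ell'}$ on which $u_1,\ldots,u_t$ are pairwise distinct.
Lemma~\ref{lem:fold}, applied to $T_{a',\ell'}$, then gives a vector $z^*$ at which their views are pairwise distinct.
By $(\ast)$, their restrictions to $T_{a,z^*_a}$ are pairwise distinct.
They all agree on $T_{a,0}$, so the interaction splits at some $\ell$.
Let $c$ be the number of classes.

The restriction of $W$ to $T_{a,\ell}$ has dimension at most $c-1$.
By Lemma~\ref{lem:fold}, the pairs in different classes together prevent at most a fraction $(c-1)/(2t-1)$ of the vectors $z$ with $z_a=\ell$ from being clear.
By the same lemma for $T_{a,\ell+1}$, the pairs within classes together exclude at most a fraction $(t-1)/(2t-1)$.
At least a fraction $1/(2t-1)$ remains.

If $c=t-1$, only one pair lies within a class.
Its difference is not identically zero on $S_{a,\ell+1}$, so by Lemma~\ref{lem:slices}(i) it excludes at most a fraction $\beta<1/(2t-1)$.
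The total fraction excluded is then at most $(t-1)/(2t-1)<1/2$.
\end{proof}

\subsection{Blocks of starters}

For large $v$, the rows needed for the types with $c\le t-2$ are negligible.
For $c=t-1$ we replace the map $\kappa$ by a short code that produces all $\binom t2$ differences $a_i-a_j$.
The existence of this code is an instance of the capacity theorem for families of digraphs in \cite{GKV94}.
We give a direct proof.
A construction at strength two from cyclic shifts and integer point sets also appears in \cite{FPT}.

\begin{lem}\label{lem:inner}
For every integer $r\ge1$ and every $\varepsilon>0$, there are a finite set $B$ with $|B|^\varepsilon\ge4$, an integer $h\le(1+\varepsilon)\log|B|$, and maps $\chi_1,\ldots,\chi_h:B\to\{0,1\}^r$ with the following property.
For any distinct $x,x'\in B$, each of $\e_1,\ldots,\e_r$ occurs among the vectors $\chi_\nu(x)-\chi_\nu(x')$.
\end{lem}

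\begin{proof}
Let $B$ be the set of maps from $[m]^r$ to the $m$-subsets of $[2m]$.
Extend each map to $\Z^r$ by giving it the value $\emptyset$ elsewhere.
For $\nu=(y,p)\in\{0,\ldots,m\}^r\times[2m]$, let the $i$th entry of $\chi_\nu(x)$ be $1$ exactly when $p\in x(y+\e_i)$.

Given $x\ne x'$ and $i\in[r]$, choose $y^*$ with $x(y^*)\ne x'(y^*)$ and with $y^*_i$ as small as possible.
Choose $p\in x(y^*)\setminus x'(y^*)$, and put $y=y^*-\e_i$.
For $j\ne i$, the point $y+\e_j$ has $i$th coordinate below $y^*_i$, so $x$ and $x'$ agree there.
Hence $\chi_{(y,p)}(x)-\chi_{(y,p)}(x')=\e_i$.

Here $h=2m(m+1)^r$ and $\log|B|=m^r\log\binom{2m}m$.
Their ratio tends to $1$ as $m\to\infty$, so any large $m$ will do.
\end{proof}

\begin{thm}\label{thm:linear}
For every integer $t\ge2$,
\[
\limsup_{v\to\infty}\frac{d(t,v)}{v^{t-1}}\le8t .
\]
\end{thm}

\begin{proof}
Fix $\varepsilon\in(0,1/6)$, and take $B$, $h$, and the maps $\chi_\nu$ from Lemma~\ref{lem:inner} with $r=\binom t2$.
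These depend only on $t$ and $\varepsilon$.
Fix a prime $v$ with
\begin{equation}\label{eq:large}
\varepsilon\log(v-1)\ge1+t^2\log|B| .
\end{equation}
Then $\sigma(v)=1/(v-1)\le1/2$.
For a pattern $a$, write $\partial a=(a_i-a_j)_{i<j}\in\Z_v^r$.

For large $q$, choose $\psi:\Z_q\to B$ so that each fibre is an interval of at most $\lceil q/|B|\rceil$ residues.
Let $I\subseteq\Z_q$ consist of the residues of the integers of absolute value below $q/|B|$.
Then $|I|\le3q/|B|$, and $\psi(y)\ne\psi(y')$ whenever $y-y'\notin I$.
Let $\mu$ be the least multiple of $q^{K-1}$ such that
\begin{equation}\label{eq:mu}
\mu\ge\frac{w}{(\frac12-3\varepsilon)\log|B|}.
\end{equation}
The two sides are asymptotically equal, because $w/q^{K-1}\to\infty$.

\emph{The starters.}
Place $\mu/q^{K-1}$ \emph{blocks} at each $z\in\Z_q^E$.
There are $q\mu$ blocks in all, and for any $a$ and $\ell$ exactly $\mu$ of them have $z_a=\ell$.
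For each block choose a $\Z_q$-linear map $\xi:\V\to\Z_q$ and an arbitrary map $\phi:\V\to\Z_v^{t-1}$, making all choices independently and uniformly at random.
The block contributes the $h$ starters $(g_\nu,P)$ given by
\[
P(u)=\phi(u\view z),\qquad
g_\nu(u)=\sum_{a'\in E}\partial a'\cdot\chi_\nu\Bigl(\psi\bigl(\xi(u\view{z+\e_{a'}})\bigr)\Bigr).
\]
We show that, with probability tending to $1$, the following hold for all $a$ and $\ell$.
\begin{enumerate}
\item[(A)] For every $f\in\U$ that vanishes on $T_{a,\ell}$, fewer than $(\frac12-\varepsilon)\mu$ blocks with $z_a=\ell$ satisfy both $f\view{z+\e_a}\ne0$ and $\xi(f\view{z+\e_a})\in I$.
\item[(B)] For all $f_1,\ldots,f_{t-1}\in\U$, there are fewer than $\varepsilon\mu$ blocks with $z_a=\ell$ for which the views $f_i\view z$ are pairwise distinct but the matrix with rows $\phi(f_i\view z)$ is singular.
\end{enumerate}

\emph{Property (A).}
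The relevant views of $f$ are determined by its restriction to the single slice $S_{a,\ell+1}$.
So there are at most $Kq\,2^w$ cases.
In each case the blocks are counted independently, each with probability at most $3/|B|$.
Using $|B|^\varepsilon\ge4>2\sqrt3$ and \eqref{eq:mu}, the probability that a given case fails is at most
\[
2^\mu\left(\frac3{|B|}\right)^{(\frac12-\varepsilon)\mu}\le|B|^{-(\frac12-2\varepsilon)\mu}\le2^{-(1+2\varepsilon)w}.
\]
Hence (A) fails with probability at most $Kq\,2^{-2\varepsilon w}=o(1)$.

\emph{Property (B).}
The relevant views are determined by the restrictions of $t-1$ polynomials to $t$ slices.
So there are at most $Kq\,2^{t(t-1)w}$ cases.
By Lemma~\ref{lem:invertible}, each block is counted with probability at most $1/(v-1)$.
By \eqref{eq:large} and \eqref{eq:mu}, the probability that a given case fails is at most
\[
2^\mu(v-1)^{-\varepsilon\mu}\le|B|^{-t^2\mu}\le2^{-t^2w}.
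\]
Hence (B) fails with probability at most $Kq\,2^{-tw}=o(1)$.

\emph{Coverage.}
Fix choices satisfying (A) and (B).
Let $(\mathbf u,a)$ have type $(t-1,1/2)$, as witnessed by a splitting at $\ell$.
Let $i<j$ be the two indices that share a class.
At least $\mu/2$ blocks are placed at clear vectors $z$.
Apply (A) to $u_i-u_j$, and apply (B) to one column from each class.
Together they exclude fewer than $\mu/2$ blocks.
So there is a block at a clear vector $z$ that satisfies condition (ii) of Lemma~\ref{lem:develop} and has $\xi((u_i-u_j)\view{z+\e_a})\notin I$.

In this block, the elements
\[
x=\psi\bigl(\xi(u_i\view{z+\e_a})\bigr)\qquad\text{and}\qquad x'=\psi\bigl(\xi(u_j\view{z+\e_a})\bigr)
\]
of $B$ are distinct.
Choose $\nu$ so that $\chi_\nu(x)-\chi_\nu(x')$ is the unit vector indexed by the pair $(i,j)$.
By $(\ast)$ we have $P(u_i)=P(u_j)$, and the terms with $a'\ne a$ cancel from $g_\nu(u_i)-g_\nu(u_j)$.
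Therefore
\[
g_\nu(u_i)-g_\nu(u_j)=\partial a\cdot\bigl(\chi_\nu(x)-\chi_\nu(x')\bigr)=a_i-a_j ,
\]
and the interaction is covered by Lemma~\ref{lem:develop}.

\emph{The number of rows.}
By \eqref{eq:size} we have $qw\sim4t\log|\U|$.
Developing all the starters thus gives
\[
q\mu h\,v^{t-1}\le(1+o(1))\,\frac{1+\varepsilon}{1-6\varepsilon}\;8t\,v^{t-1}\log|\U|
\]
rows.
By Lemmas~\ref{lem:types} and~\ref{lem:random}, the remaining interactions can be covered with at most $A_tv^{t-2}\log|\U|$ further rows, where $A_t$ depends only on $t$.
So every prime $v$ satisfying \eqref{eq:large} has
\[
d(t,v)\le\frac{1+\varepsilon}{1-6\varepsilon}\;8t\,v^{t-1}+A_tv^{t-2}.
\]
For a general $v$, pass to the next prime, whose ratio to $v$ tends to $1$ as $v\to\infty$.
Letting $\varepsilon\to0$ gives the result.
\end{proof}

At strength three, for example, $d(3,v)$ lies between $v^2/2$ and $(24+o(1))v^2$ as $v\to\infty$.
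The upper bound from \eqref{eq:DM} is $(2+o(1))v^3/\log v$.

\section{Conclusion}\label{sec:conclusion}

For every fixed strength, $d(t,v)$ is now determined up to a constant factor.
Theorem~\ref{thm:main} applies to all alphabets and leaves a ratio of at most $64t^5$ between the upper and lower bounds.
Theorem~\ref{thm:linear} reduces this ratio to $16t+o(1)$ for large alphabets.

The results have two limitations.
They do not improve the earlier bounds when $v$ is small compared with $t$, and in particular they say nothing new about binary arrays.
Also, the construction requires $q>v^t$, so the number of its columns is at least doubly exponential in $v^t$.
For parameters of practical size, methods such as those of \cite{CLS,SC,SMS} remain preferable.

We have not determined the leading constant for any $t\ge3$.
The factor $t$ in Theorem~\ref{thm:linear} enters through the degree of the determinant in Lemma~\ref{lem:fold}, and we do not know whether it is necessary.
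Is $\limsup_{v\to\infty}d(t,v)/v^{t-1}$ bounded independently of $t$?

\end{document}
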